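\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{tw}{Theorem}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}

\title{On steady flows of a viscous compressible fluid with large inflow and outflow
for every adiabatic exponent $\gamma>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}

We consider the steady barotropic Navier--Stokes system in a bounded three-dimensional domain. The velocity is
prescribed on a part of the boundary, the density is prescribed where the fluid enters, and the rest of the
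boundary, possibly empty, is a slip wall. We prove that a weak solution exists for boundary data of any size and
for the pressure $\rho^\gamma$ with any $\gamma>1$, under a geometric condition on the location of the outflow.
In a cylinder with a slip wall the condition says only that the fluid leaves through the whole of one end.
The total mass is not given, so the energy inequality alone yields no estimate. We obtain one by showing that
the work needed to push the gas in against a high pressure is dissipated in a thin layer at the inlet, and so
cannot also pay for pushing the gas out.

\section{Introduction}

In a closed container the existence of steady flows of a viscous compressible fluid with large data is well
understood. The theory was founded by Lions \cite{PL} and Feireisl \cite{Fe}, and much of the later work aimed
at lowering the exponent in the pressure law $\pi(\rho)=\rho^\gamma$, because real gases have
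$1<\gamma\le 5/3$. Frehse, Steinhauer and Weigant \cite{FSW} reached $\gamma>4/3$. The whole range $\gamma>1$
was covered by Jiang and Zhou \cite{JZ} for periodic flows, by Jessl\'e and Novotn\'y \cite{JN} for slip
conditions, and by Plotnikov and Weigant \cite{PW} for the no-slip condition. In all these problems the total
mass is one of the data.

Much less is known when the fluid passes through the domain. Strong solutions have been constructed under
smallness assumptions, see Valli and Zaj\k{a}czkowski \cite{VZ} and Kweon and Kellogg \cite{KK}. Our starting
point is the paper of Piasecki \cite{P}, who found solutions close to a constant flow in a cylinder with slip
and inflow conditions. Mucha and Piasecki \cite{MP} treated perturbations of a Poiseuille type flow.
Guo, Jiang and Zhou \cite{GJZ} and Yang \cite{Y} obtained perturbative results in a channel with slip walls and
with the velocity given at both ends. One-dimensional and radial solutions are studied in \cite{FGS}.

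For large inflow data the evolutionary problem has weak solutions (Chang, Jin and Novotn\'y \cite{CJN}), but
their bounds grow with time. The steady problem was solved by Feireisl and Novotn\'y \cite{FN} for a
hard-sphere pressure, which becomes infinite at a finite density and so bounds the density in advance.
To our knowledge this is the only setting in which a general large data result has been published; see the
recent account in \cite{MNP}. In this paper we treat the pressure $\rho^\gamma$ for all $\gamma>1$.

The system reads
\begin{equation}\label{main_system}
\begin{array}{lcl}
\dv(\rho v\otimes v)-\dv\bS(v)+\nabla\pi(\rho)=0 & \mbox{in} & \Omega,\\
\dv(\rho v)=0 & \mbox{in} & \Omega,\\
v\cdot n=0,\quad n\cdot\bS(v)\cdot\tau+f\,v\cdot\tau=b\cdot\tau & \mbox{on} & \Gamma_0,\\
v=v_B & \mbox{on} & \Sigma,\\
\rho=\rho_{in} & \mbox{on} & \Gamma_{in}.
\end{array}
\end{equation}
Here $n$ is the outer normal, $\tau$ is any tangent vector, $\bD(v)$ is the symmetric gradient and
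$\bS(v)=2\mu\bD(v)+\nu\dv v\,\Id$, with $\mu>0$ and $2\mu+3\nu\ge0$. The friction is a constant $f\ge0$.
The pressure $\pi\in C^1[0,\infty)$ satisfies
\begin{equation}\label{pressure}
0<\gamma\,\pi(r)\le r\pi'(r)\le\gamma_1\pi(r)\quad\mbox{for } r>0,\qquad\mbox{where } 1<\gamma\le\gamma_1<\infty .
\end{equation}
We may assume $\gamma_1\ge6$.

The domain $\Omega\subset\R^3$ is bounded. Its boundary $\Gamma$ is the disjoint union of a nonempty closed part
$\Sigma$ and a wall $\Gamma_0$, which may be empty. They are smooth and meet at a right angle. Precisely, near
each boundary point there are smooth coordinates $X$ in which $\Omega$ is $\{X_1>0\}$, $\{X_3>0\}$ or
$\{X_1>0,\,X_3>0\}$. The part of the boundary lying on the face $\{X_1=0\}$, if this face is present, is
$\Sigma$, and the rest is $\Gamma_0$. On $\Gamma_0$ the vector $\nabla X_3$ is orthogonal to $\nabla X_1$ and
$\nabla X_2$. On the edge, $n$ means the normal to $\Sigma$.

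The data are $v_B\in C^1(\overline\Omega;\R^3)$ with $v_B\cdot n=0$ on $\Gamma_0$, $b\in L_\infty(\Gamma_0;\R^3)$
and $0\le\rho_{in}\in L_\infty(\Gamma_{in})$, where
$$
a=v_B\cdot n\ \mbox{ on }\Sigma,\qquad \Gamma_{in}=\{a<0\},\qquad \Gamma_{out}=\{a>0\}.
$$
Some assumption on $\Gamma_{out}$ is necessary, since the mass that enters has to leave. Ours is that there is a
field $Z\in C^1(\overline\Omega;\R^3)$ with
\begin{equation}\label{Z}
\bD(Z)\ge0\ \mbox{ in }\Omega,\qquad Z\cdot n=0\ \mbox{ on }\Gamma_0,\qquad
Z\cdot n<0\ \mbox{ on }\Sigma\setminus\Gamma_{out}.
\end{equation}
The first inequality is meant in the sense of quadratic forms. The data enter (\ref{Z}) only through the set
$\Gamma_{out}$.

We omit the volume and surface elements in integrals, and we omit $\Omega$ in the names of function spaces.
By $L_p(\Sigma;|a|)$ we denote the space with weight $|a|$. The letters $C$ and $c$ stand for positive
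constants depending on the data, and $C_\epsilon$ may depend also on $\epsilon$. We put
$$
V=\{w\in H^1(\Omega;\R^3):\ w=0\mbox{ on }\Sigma,\ w\cdot n=0\mbox{ on }\Gamma_0\},
$$
and we let $\cB$ be the class of $\beta\in C^1[0,\infty)$ such that $\beta'$ is constant for large arguments.

We define weak solutions at once for the family of damped systems
\begin{equation}\label{damped}
\dv(\rho v\otimes v)-\dv\bS(v)+\nabla\pi_\lambda(\rho)+\lambda(\rho+|v|^2)v=0,\qquad
\dv(\rho v)+\lambda\rho=0,
\end{equation}
with the boundary conditions of (\ref{main_system}), where $0\le\lambda\le1$ and
$\pi_\lambda(r)=\pi(r)+\lambda r^{\gamma_1}$. For $\lambda=0$ this is (\ref{main_system}). Let
$P_\lambda(r)=r\int_0^r\pi_\lambda(s)s^{-2}ds$ and
\begin{equation}\label{W}
\W(\xi)=\int_\Omega\big(\bS(v)-\rho v\otimes v-\pi_\lambda(\rho)\Id\big):\nabla\xi
+\int_{\Gamma_0}(fv-b)\cdot\xi+\lambda\int_\Omega(\rho+|v|^2)v\cdot\xi .
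\end{equation}
A \emph{weak solution} consists of $v\in v_B+V$, a density $\rho\ge0$ with $\pi_\lambda(\rho)+\rho|v|^2\in L_1$,
and a boundary density $0\le\rho_\Sigma\in L_1(\Sigma;|a|)$ equal to $\rho_{in}$ on $\Gamma_{in}$, with three
properties. First, the momentum equation holds:
\begin{equation}\label{mom}
\W(\xi)=0\quad\mbox{for all Lipschitz }\xi\in V.
\end{equation}
Second, for all $\beta\in\cB$ and all Lipschitz $\varphi$ on $\overline\Omega$,
\begin{equation}\label{ren}
\int_\Sigma\beta(\rho_\Sigma)\varphi a=\int_\Omega\Big[\beta(\rho)v\cdot\nabla\varphi
-\varphi\big(\rho\beta'(\rho)-\beta(\rho)\big)\dv v-\lambda\varphi\rho\beta'(\rho)\Big].
\end{equation}
For $\beta(r)=r$ this is the continuity equation with the inflow condition. Third, the energy inequality holds:
\begin{equation}\label{ene}
\cE:=\cD+\int_{\Gamma_0}(fv-b)\cdot v+\int_\Sigma\Big(P_\lambda(\rho_\Sigma)-\frac12\rho_\Sigma|v_B|^2\Big)a
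\le\W(v_B),
\end{equation}
where $\cD=\int_\Omega\bS(v):\nabla v+\lambda\int_\Omega(\frac12\rho|v|^2+|v|^4)$. We prove the following.

\begin{tw}\label{main}
Let the pressure satisfy (\ref{pressure}) with any $\gamma>1$, and assume (\ref{Z}). Then for data $v_B$,
$\rho_{in}$, $b$ of any size and for any $f\ge0$ the system (\ref{main_system}) has a weak solution.
Moreover, $\pi(\rho)$ and $\rho|v|^2$ belong to $L_q(\Omega)$ for some $q=q(\gamma)>1$.
\end{tw}

Condition (\ref{Z}) holds in the following situations.
\begin{enumerate}
\item The cylinder $(0,L)\times\Omega_0$ of \cite{P}, with any smooth cross-section and with $\Gamma_0$ the
lateral wall, if $v_B\cdot n>0$ on the closed end $\{x_1=L\}$. Here $Z=(1,0,0)$. No sign is required of
$v_B\cdot n$ on the other end, or of the total volume flux.
\item Under the same assumption on the outlet, a circular bend with a slip wall, with $Z$ the rotation about the
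axis of the bend, and a conical diffuser $\{r_1<|x|<r_2,\ x/|x|\in\omega\}$ with a slip wall and outlet
$\{|x|=r_2\}$, with $Z=x$.
\item The Dirichlet problem ($\Gamma_0=\emptyset$) in any smooth domain, if $\Gamma_{out}$ contains
$\{e\cdot n\ge0\}$ for some vector $e$, or $\{(x-x_0)\cdot n\ge0\}$ for some $x_0\in\R^3$. The rest of the
boundary may consist of inflow and of walls at rest or in tangential motion. Inflow and outflow may touch.
\end{enumerate}
We make no claim of uniqueness or regularity. The theorem does not cover converging nozzles or straight pipes
with no-slip walls. Also, the whole velocity is prescribed on the inlet and outlet, as in \cite{FN,GJZ,Y},
whereas in \cite{P} its tangential part obeys a slip law with large friction.

The main difficulty is the a priori estimate. The right-hand side of (\ref{ene}) contains the pressure and the
kinetic energy, and there is no bound on the mass to start from. Our argument rests on the following picture.
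Suppose that the pressure in a pipe is very large, of order $K$. The gas enters with a density of order one and
is compressed within a distance $1/K$. This dissipates, to leading order, all the work done at the inlet.
But the balance of forces makes the pressure large at the outlet too, and no energy is left to expel the gas.

To turn this into a proof, note that by (\ref{mom}) the number $\W(\xi)$ depends only on $\xi|_\Sigma$ if $\xi$
is tangent to $\Gamma_0$. It is the work of the boundary forces on $\xi$. Up to small multiples of the
dissipation $\cD$ and constants, we show that the work on $Z$ is nonpositive, that the work on an outward field
is nonpositive, and that the work on $v_B$ at the inflow is at most the dissipation nearby, \emph{with constant
one}. By (\ref{Z}), $v_B$ is the sum of a multiple of $Z$, an outward field, and a fraction $\theta<1$ of the
inflow velocity. This closes the estimate. The last two inequalities are proved on small boundary cells, chosen
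according to the solution, in which inertia is negligible. On a cell of size $\delta$ the natural size of the
pressure is $1/\delta$, so the Reynolds number is $\delta^{1-1/\gamma}$. It is small exactly when $\gamma>1$.

Several tools are borrowed. Morrey bounds for the pressure come from \cite{FSW,JZ,JN,PW}. We use Hopf's
logarithmic cut-off and the Lipschitz truncation of \cite{AF,DMS}. The regularization and the treatment of the
boundary values of the density follow \cite{FN,CJN}, and the compactness argument is a version of that of Lions
\cite{PL} and Feireisl \cite{Fe}. The new part is the a priori estimate, above all Lemmas \ref{lem_in} and
\ref{lem_H1}.

Section \ref{sec_apriori} contains the bounds for (\ref{damped}), uniform in $\lambda$. In Section \ref{sec_reg}
we solve an elliptic regularization of (\ref{damped}). Section \ref{sec_comp} gives a compactness lemma that
serves for both limit passages, and Section \ref{sec_proof} concludes the proof. Auxiliary results are collected
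in the Appendix.

\section{A priori bounds}\label{sec_apriori}

In this section $\Gamma_{in}\ne\emptyset$, $0<\lambda\le1$, and $(v,\rho,\rho_\Sigma)$ is a weak solution of
(\ref{damped}) with
\begin{equation}\label{qual}
\pi_\lambda(\rho),\ \rho|v|^2\in L_2 .
\end{equation}
All constants, and all smallness requirements on $\delta$ below, are independent of $\lambda$ and of the
solution. The function $\pi_\lambda$ satisfies (\ref{pressure}). Hence $\pi_\lambda(r)/r^\gamma$ is
nondecreasing, $P_\lambda$ is convex and $C^1$, $rP_\lambda'-P_\lambda=\pi_\lambda$, and
\begin{equation}\label{pfacts}
r^\gamma\le C(1+\pi_\lambda(r)),\qquad \pi_\lambda(r)\le C(1+r^{\gamma_1}),\qquad
\frac{\pi_\lambda}{\gamma_1-1}\le P_\lambda\le\frac{\pi_\lambda}{\gamma-1}.
\end{equation}
Since $3-2/\gamma>1$, we can fix $\alpha\in(0,1)$ and $1<q<\min(\gamma,6/5)$ such that
\begin{equation}\label{qalpha}
3-(3-\alpha)q/\gamma\ge q .
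\end{equation}
We also fix
$$
q'=\frac{q}{q-1},\qquad \vartheta=1-\frac1\gamma,\qquad
\kappa=\min\Big(\frac{\vartheta}{9q'},\frac1{2\gamma_1}\Big).
$$

We begin with test functions that prevent concentration of the pressure. The field $\zeta^1$ in the proof is a
variant of the one used in \cite{FSW}.

\begin{lem}\label{lem_test}
There is $R_0>0$ such that for $x_0\in\overline\Omega$ and $0<r\le R\le R_0$ one can find a Lipschitz field
$\xi\in V$, vanishing outside $B_R(x_0)$, with
$$
|\xi|\le CR,\quad \|\nabla\xi\|_{L_2}^2\le CR^3\log\frac{2R}{r},\quad \bD(\xi)\ge-C\,\Id,\quad
\dv\xi\ge\frac Rr-C\ \mbox{ in }\Omega\cap B_r(x_0).
$$
\end{lem}

\textbf{Proof.} The statement is invariant under dilations, so we take $R=1$. We first construct model fields
$\zeta$ of the variable $X=(y,z)\in\R\times\R^2$, centred at $X_0=(h,0)$, such that
\begin{equation}\label{model}
|\zeta|\le C,\qquad \int_B|\nabla\zeta|^2\le C\log\frac2r,\qquad \bD(\zeta)\ge-C\,\Id,\qquad
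\dv\zeta\ge\frac cr-C\ \mbox{ in }B_r(X_0),
\end{equation}
where $B$ is any unit ball. In the whole space we take $\zeta=\nabla(|X-X_0|^2+r^2)^{1/2}$.

In the half-space $\{y>0\}$, for $0\le h\le1$, we want in addition $\zeta=0$ on $\{y=0\}$. Let
$$
\zeta^1=(g,0,0),\qquad g=\frac{y}{y+h+r+|z|^2}.
$$
Then $0\le g\le1$, $0<g_y\le(y+r+|z|^2)^{-1}$ and $|\nabla_zg|^2\le4g_y$. This gives the first two bounds in
(\ref{model}), and for $w=(w_1,w')\in\R^3$,
\begin{equation}\label{form}
w\cdot\bD(\zeta^1)w\ge\tfrac12g_yw_1^2-2|w'|^2 .
\end{equation}
Moreover $g_y\ge1/(16(h+r))$ where $y\le2(h+r)$ and $|z|^2\le h+r$. So $\zeta^1$ satisfies (\ref{model}) if
$h\le2r$. If $h>2r$ we put
$$
\zeta=A\zeta^1+\zeta^2,\qquad \zeta^2=\chi(\phi/h)\nabla\phi,\qquad \phi=\big((y-h)^2+h|z|^2+r^2\big)^{1/2},
$$
where $\chi\ge0$ is smooth, equals $1$ on $[0,3/4]$ and vanishes on $[1,\infty)$. The field $\zeta^2$ vanishes
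outside $\{0<y<2h,\ |z|^2<h\}$, and on this set $g_y\ge c/h$. Since $\phi$ is convex and
$(w\cdot\nabla\phi)^2\le2w_1^2+2h|w'|^2$, we have $w\cdot\bD(\zeta^2)w\ge-C(w_1^2/h+|w'|^2)$. By (\ref{form}),
a large constant $A$ gives $\bD(\zeta)\ge-C\,\Id$. In $B_r(X_0)$ we have $\phi\le\sqrt2\,r<3h/4$, so
$\dv\zeta\ge\phi_{yy}\ge1/(3r)$ there. Finally $|\nabla\zeta^2|\le C/\phi$ and
$\int_{\{\phi<h\}}\phi^{-2}\le C$. Thus (\ref{model}) holds.

If $R_0$ is small, the dilated ball $B_1(x_0)$ is interior or lies in one of the boundary charts. In either case
we have coordinates $X$ which, together with their inverse, have uniformly bounded first and second derivatives.
We may assume that $r$ is small, since otherwise $\xi=0$ will do. Take the model field centred at
$X_0=X(x_0)$, with $Cr$ in place of $r$. We use the half-space version if the chart has the face $\{X_1=0\}$
and $X_1(x_0)\le1$, and the whole-space version otherwise. If the chart has the face $\{X_3=0\}$, we replace
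$\zeta(X)$ by $\zeta(X)+J\zeta(JX)$, where $J$ is the reflection in this face. This preserves (\ref{model}) and
makes $\zeta_3=0$ on the face. Put
$$
\xi=\eta\sum_i\zeta_i(X)\nabla X_i,
$$
where the cut-off $\eta\ge0$ equals $1$ on $B_c(x_0)$ and is supported in $B_1(x_0)\cap\{|X-X_0|<1\}$. The
orthogonality in the definition of the charts gives $\xi\in V$. Also
$\bD(\xi)=\eta(\nabla X)^T\bD(\zeta)\nabla X+O(1)$. Hence a fixed multiple of $\xi$ has the required
properties. $\square$

\medskip
A \emph{cell} is a pair $(z,\delta)$ with $z\in\Sigma$ and $\delta>0$ small. Inside a cell we use the variable
$y=(x-z)/\delta$ in all derivatives and integrals, and we keep the names $v,\rho,\Sigma,\Gamma_0$. We write
$B_t=\{|y|<t\}$ and $O_t=\{y\in B_t:\ z+\delta y\in\Omega\}$. For small $\delta$ and $1\le t\le2$ the faces of
$\Gamma$ are almost flat in $B_2$, so $O_t$ is star-shaped with respect to a ball of fixed radius. Therefore the
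Sobolev, Poincar\'e and trace inequalities, and Lemma \ref{lem_tools} of the Appendix, hold on $O_t$ with uniform
constants. Define
$$
\Theta=1+\int_{O_2}|\nabla v|^2,\qquad \Pi=\delta\pi_\lambda(\rho),\qquad
\bar\Pi=\frac1{|O_1|}\int_{O_1}\Pi,\qquad N=(1+\Pi)^{1/\gamma}(1+|v|^2).
$$
In the original variable $\Theta=1+\delta^{-1}\int_{\Omega\cap B_{2\delta}(z)}|\nabla v|^2dx$. Since $v=v_B$ on
$\Sigma$, we have $\|v\|_{H^1(O_2)}^2\le C\Theta$. We call the cell \emph{moderate} if
$\Theta\le5\delta^{-\kappa}$.

For $\xi$ vanishing outside $B_2$, the change of variable in (\ref{W}) gives
\begin{equation}\label{Wd}
\W_\delta(\xi):=\delta^{-1}\W(\xi)=\int_{O_2}(\bS(v)-\Pi\,\Id):\nabla\xi+\cR(\xi),
\end{equation}
$$
\cR(\xi)=-\delta\int_{O_2}\rho v\otimes v:\nabla\xi+\delta\int_{\Gamma_0}(fv-b)\cdot\xi
+\lambda\delta^2\int_{O_2}(\rho+|v|^2)v\cdot\xi .
$$
By (\ref{pfacts}), $\delta\rho(1+|v|^2)\le C\delta^\vartheta N$. In a moderate cell $\delta\Theta\le5$, and so
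\begin{equation}\label{R}
|\cR(\xi)|\le C\delta^\vartheta\int_{O_2}N(|\xi|+|\nabla\xi|)+C\delta\Theta^{1/2}\|\xi\|_{H^1(O_2)} .
\end{equation}
The next lemma shows that in such a cell inertia is of lower order, whatever the size of the pressure.

\begin{lem}\label{lem_cell}
In a moderate cell with small $\delta$,
\begin{equation}\label{N}
\|N\|_{L_q(O_1)}\le C\Theta(\bar\Pi+\Theta).
\end{equation}
Put $E=\delta^\vartheta\Theta(\bar\Pi+\Theta)$. Then $|\cR(\xi)|\le CE\|\xi\|_{W^1_{q'}(O_1)}$ for $\xi$
vanishing outside $B_1$, and
\begin{equation}\label{split}
\Pi-\bar\Pi=\Pi_1+\Pi_2\ \mbox{ in }O_1,\qquad \|\Pi_1\|_{L_2(O_1)}\le C\Theta^{1/2},\qquad
\|\Pi_2\|_{L_q(O_1)}\le CE .
\end{equation}
\end{lem}

\textbf{Proof.} Let $k(t)=\delta^\vartheta\|N\|_{L_q(O_t)}$, which is finite by (\ref{qual}), and
$A(t)=\bar\Pi+\Theta+k(t)$. Take $1\le t<s\le2$. We test (\ref{mom}) with the Bogovskii operator of $O_s$
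(Lemma \ref{lem_tools}(a)) and use (\ref{R}). It follows that $\Pi$ differs from its mean over $O_s$ by at most
$C(\Theta^{1/2}+k(s))$ in $L_q(O_s)$. Hence
\begin{equation}\label{L1}
\int_{O_s}(1+\Pi)\le CA(s).
\end{equation}
Next let $y_0\in O_t$ and $r\le R=s-t$, and test with the field $\xi$ of Lemma \ref{lem_test}. As
$\rho v\otimes v\ge0$ and $\bD(\xi)\ge-C\,\Id$, the first term of $\cR(\xi)$ is at most $Ck(s)$. The other
terms are estimated as in (\ref{R}). From $\int\Pi\dv\xi=\int\bS(v):\nabla\xi+\cR(\xi)$ and (\ref{L1}) we get
$$
\frac Rr\int_{O_t\cap B_r(y_0)}\Pi\le CA(s)\Big(\log\frac{2R}{r}\Big)^{1/2}.
$$
Using (\ref{L1}) for $r>R$, we conclude that $\int_{O_t\cap B_r(y_0)}(1+\Pi)\le CA(s)r^\alpha/(s-t)$ for all
$r>0$. Lemma \ref{lem_tools}(b) now yields
\begin{equation}\label{hole}
\|N\|_{L_q(O_t)}\le C\Theta\Big(\frac{A(s)}{s-t}\Big)^{1/\gamma}.
\end{equation}
Since $\delta^\vartheta\Theta\le5$ and $\gamma>1$, Young's inequality gives
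$$
k(t)\le\tfrac12k(s)+\bar\Pi+\Theta+C(s-t)^{-1/(\gamma-1)} .
$$
By Lemma \ref{lem_tools}(d), $k(3/2)\le C(\bar\Pi+\Theta)$. Now (\ref{hole}) with $t=1$, $s=3/2$ gives
(\ref{N}), and the bound for $\cR$ follows from (\ref{R}).

Finally, for $g\in L_{q'}(O_1)$ let $\xi_g$ be the Bogovskii field of $g$ minus its mean. Then
$$
\int_{O_1}(\Pi-\bar\Pi)g=\int_{O_1}\bS(v):\nabla\xi_g+\cR(\xi_g).
$$
The two terms are linear in $g$ and bounded by $C\Theta^{1/2}\|g\|_{L_2}$ and $CE\|g\|_{L_{q'}}$. By duality
they define $\Pi_1$ and $\Pi_2$. $\square$

\medskip
We can now estimate the work on an outward field.

\begin{lem}\label{lem_out}
Consider a moderate cell and $L\ge1$. Let $\xi$ vanish outside $B_1$, with $\xi\cdot n=0$ on $\Gamma_0$ and
$\|\xi\|_{W^1_\infty}\le L$. If $\delta$ is small, then
\begin{equation}\label{out}
\W_\delta(\xi)\le-\bar\Pi\int_\Sigma\xi\cdot n+CL(\Theta^{1/2}+E).
\end{equation}
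If also $\int_\Sigma\xi\cdot n\ge1/L$ and $\delta$ is small in terms of $L$, then
$\W_\delta(\xi)\le CL\Theta^{1/2}$.
\end{lem}

\textbf{Proof.} By (\ref{Wd}) and the divergence theorem,
\begin{equation}\label{Wd2}
\W_\delta(\xi)=\int_{O_1}\big(\bS(v)-(\Pi-\bar\Pi)\Id\big):\nabla\xi-\bar\Pi\int_\Sigma\xi\cdot n+\cR(\xi),
\end{equation}
and Lemma \ref{lem_cell} gives (\ref{out}). Since $E\le5\delta^{\vartheta-\kappa}\bar\Pi+25$, the second claim
follows. $\square$

\medskip
The following lemma is the key step. What matters is the coefficient one in front of the integral.

\begin{lem}\label{lem_in}
Consider a moderate cell with $a\le-1/L$ on $\Sigma\cap B_1$. Let $\varphi\ge0$ vanish outside $B_1$ and on
$\Gamma_0$, with $\|\varphi\|_{W^1_\infty}\le L$. If $\delta$ is small in terms of $L$, then for every
$\epsilon>0$
\begin{equation}\label{in}
\W_\delta(\varphi v_B)\le\int_{O_1}\varphi\,\bS(v):\nabla v+\epsilon\Theta+C(\epsilon,L).
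\end{equation}
\end{lem}

\textbf{Proof.} Constants may depend on $L$. It is enough to take $\epsilon$ small and to prove (\ref{in}) with
$C\epsilon$ in place of $\epsilon$.

\emph{Step 1. The mean pressure.} Let $r_0=\|\rho_{in}\|_{L_\infty}$. Take $\beta\in\cB$ equal to $1$ on
$[0,r_0]$ and to $0$ on $[r_0+1,\infty)$. We use (\ref{ren}), in which $\lambda$ becomes $\lambda\delta$ after
scaling, with a nonnegative cut-off equal to $1$ on $B_{1/2}$ and supported in $B_1$. For
$G=O_1\cap\{\rho<r_0+1\}$ we obtain
\begin{equation}\label{light}
c\le\int_G(1+|v|+|\nabla v|)\le C|G|^{1/2}\Theta^{1/2}.
\end{equation}
So $|G|\ge c/\Theta$. On $G$ we have $\Pi\le C$, hence $\bar\Pi|G|\le C(\Theta^{1/2}+E)$ by (\ref{split}). This
means that $\bar\Pi\le C\Theta^{3/2}+C\delta^\vartheta\Theta^2(\bar\Pi+\Theta)$. The factor
$\delta^\vartheta\Theta^2$ is small, and therefore
\begin{equation}\label{poly}
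\bar\Pi\le C\Theta^2,\qquad \|N\|_{L_q(O_1)}\le C\Theta^3,\qquad E\le C\delta^\vartheta\Theta^3 .
\end{equation}
If $\bar\Pi\le1$, then (\ref{in}) follows from (\ref{out}). From now on $\bar\Pi>1$.

\emph{Step 2. The momentum equation.} Let $\ell(y)=\dist(y,\Sigma)$ and
$$
\psi=\varphi\,\min\big(1,\epsilon\log^+(\epsilon/\ell)\big),\qquad w=\psi(v-v_B)\in H^1_0(O_1).
$$
Then $0\le\psi\le\varphi$, $\psi=\varphi$ on $\Sigma$, $\psi=0$ for $\ell\ge\epsilon$, and
$|\nabla\psi|\le\min(C\epsilon/\ell,C_\epsilon)$. Hardy's inequality along the $X_1$-lines bounds
$(v-v_B)/\ell$ by $C\Theta^{1/2}$ in $L_2(O_1\cap\{\ell<\epsilon\})$. Hence
\begin{equation}\label{hopf}
\|\nabla w\|_{L_2}\le C\Theta^{1/2},\qquad \big\|\,|v|\,|\nabla\psi|\,\big\|_{L_2}\le C\epsilon\Theta^{1/2}+C_\epsilon .
\end{equation}
We cannot test with $w$, because $\cR$ is small only on $W^1_{q'}$. So we truncate it. Let
$g=\mathcal M|\nabla w|+|\nabla v|+|\Pi_1|$ on $O_1$, where $\mathcal M$ is the maximal function, and let
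$M_0=\bar\Pi+\|\psi v_B\|_{W^1_\infty}$. We have
$$
\int_0^\infty\Big(M\int_{\{g>M\}}g\Big)\frac{dM}{M}=\int_{O_1}g^2\le C\Theta .
$$
Thus there is $M\in[M_0,e^{1/\epsilon}M_0]$ with
\begin{equation}\label{level}
M\int_{\{g>M\}}g\le C\epsilon\Theta .
\end{equation}
By (\ref{poly}), $M\le C_\epsilon\Theta^2$ and $ME\le C_\epsilon\delta^\vartheta\Theta^5\le C_\epsilon$.

Let $w_M$ be the Lipschitz truncation from Lemma \ref{lem_tools}(c), and $\xi=\psi v_B+w_M$. Then
$\|\xi\|_{W^1_\infty}\le CM$, and $\nabla\xi=\nabla(\psi v)$ a.e.\ on $\{g\le M\}$. As $\xi-\varphi v_B\in V$,
we have $\W_\delta(\varphi v_B)=\W_\delta(\xi)$. We truncate the pressure at the same level:
$$
Q(r)=\min\big(\delta\pi_\lambda(r)-\bar\Pi,\,M\big).
$$
Note that $|Q|\le M$. On $\{g\le M\}$ we have $|\Pi-\bar\Pi-Q(\rho)|\le|\Pi_2|$, and everywhere
$|\bS(v)|+|\Pi-\bar\Pi|\le Cg+|\Pi_2|$. Therefore (\ref{Wd2}), (\ref{level}) and Lemma \ref{lem_cell} give
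$$
\W_\delta(\xi)\le\int_{\{g\le M\}}\big(\bS(v)-Q(\rho)\Id\big):\nabla(\psi v)+\bar\Pi\int_\Sigma\psi|a|
+C\epsilon\Theta+CME .
$$
We expand $\nabla(\psi v)$. In the viscous term we use $\bS(v):\nabla v\ge0$ and (\ref{hopf}). In the term with
$\psi Q(\rho)\dv v$ we restore the set $\{g>M\}$ by (\ref{level}). With
$C_\epsilon\Theta^{1/2}\le\epsilon\Theta+C_\epsilon'$ we arrive at
\begin{equation}\label{step2}
\W_\delta(\varphi v_B)\le\int_{O_1}\varphi\,\bS(v):\nabla v+C\epsilon\Theta+C_\epsilon+I,
\end{equation}
$$
I=\bar\Pi\int_\Sigma\psi|a|-\int_{O_1}\psi Q(\rho)\dv v+\int_{O_1}|Q(\rho)|\,|v|\,|\nabla\psi| .
$$

\emph{Step 3. The continuity equation.} We show that the first two terms of $I$ almost cancel. Define $\bar\rho$
by $\delta\pi_\lambda(\bar\rho)=\bar\Pi$. By (\ref{pfacts}), $\bar\rho\ge c\delta^{-1/\gamma_1}$. Let
$$
\beta(r)=r\int_{\bar\rho}^rQ(s)s^{-2}ds .
$$
This function is nonnegative and convex, and $r\beta'-\beta=Q$. On $[0,\bar\rho]$ it equals
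$\bar\Pi+\delta P_\lambda(r)-\delta P_\lambda'(\bar\rho)r$. In particular $\beta\in\cB$. By convexity,
(\ref{pfacts}) and (\ref{poly}),
$$
\bar\Pi-\beta(\rho_{in})\le\delta P_\lambda'(\bar\rho)r_0\le C\bar\Pi/\bar\rho\le C\delta^{1/\gamma_1-2\kappa}\le C .
$$
The identity (\ref{ren}) with the test function $\psi$ reads
$$
-\int_{O_1}\psi Q(\rho)\dv v=-\int_\Sigma\beta(\rho_{in})\psi|a|-\int_{O_1}\beta(\rho)v\cdot\nabla\psi
+\lambda\delta\int_{O_1}\psi\big(Q(\rho)+\beta(\rho)\big).
$$
Consequently
\begin{equation}\label{I}
I\le C+\int_{O_1}\big(|Q(\rho)|+\beta(\rho)\big)\big(|v|\,|\nabla\psi|+\psi\big).
\end{equation}
We need two bounds for $\beta$. For $r\le\bar\rho$ the definition gives
$\beta(r)\le\bar\Pi-\delta\pi_\lambda(r)\le M$. For $s\ge\bar\rho$, (\ref{pressure}) gives
$$
\frac{d}{ds}\,\frac{\delta\pi_\lambda(s)-\bar\Pi}{s}\ge(\gamma-1)\frac{\delta\pi_\lambda(s)-\bar\Pi}{s^2}.
$$
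So for $r\ge\bar\rho$ we have $\beta(r)\le(\delta\pi_\lambda(r)-\bar\Pi)/(\gamma-1)$, and also
$\beta(r)\le Mr/\bar\rho\le M(\delta\pi_\lambda(r)/\bar\Pi)^{1/\gamma}$. Thus
$$
|Q(\rho)|+\beta(\rho)\le C\min\big(|\Pi_1|+|\Pi_2|,\ M(1+\Pi)^{1/\gamma}\big).
$$
Let $H=\{|\Pi_2|>1\}$, so that $|H|\le CE$. Outside $H$ we use the first bound and (\ref{hopf}). This part of the
integral in (\ref{I}) is at most $C\Theta^{1/2}(\epsilon\Theta^{1/2}+C_\epsilon)$. On $H$ we use the second
bound. By (\ref{poly}) and the choice of $\kappa$ this part is at most
$$
C_\epsilon M\|N\|_{L_q(O_1)}|H|^{1/q'}\le C_\epsilon\delta^{\vartheta/q'}\Theta^8\le C_\epsilon .
$$
Hence $I\le C\epsilon\Theta+C_\epsilon$, and (\ref{step2}) gives (\ref{in}). $\square$

\medskip
We return to the variable $x$ and cover $\Sigma$ by cells. Each cell will cost $C_\epsilon\delta$, so the sum of
their sizes must be small compared with the dissipation. The use of an extremal Lipschitz function in the proof
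resembles the construction in Lipschitz percolation \cite{DD}.

\begin{lem}\label{lem_cover}
Let $\delta^*$ be small and $0<\delta_*<\delta^*/2$. There are finitely many cells $(z_j,\delta_j)$ with
$\delta_j\le\delta^*$, and Lipschitz functions $\varphi_j\ge0$ vanishing outside $B_{\delta_j}(z_j)$, such that
\begin{equation}\label{part}
\sum_j\varphi_j\le1,\qquad \sum_j\varphi_j=1\ \mbox{ on }\Sigma,\qquad |\nabla\varphi_j|\le C/\delta_j,\qquad
\int_\Sigma\varphi_j\ge c\delta_j^2,
\end{equation}
\begin{equation}\label{count}
\sum_j\delta_j\le\frac{C}{\delta^*}+C(\delta^*)^\kappa\|\nabla v\|_{L_2}^2,\qquad
\sum_j\delta_j\Theta_j\le\sum_j\delta_j+C\|\nabla v\|_{L_2}^2 .
\end{equation}
The sum of $\delta_j$ over the cells that are not moderate is at most $C\delta_*^\kappa\|\nabla v\|_{L_2}^2$.
\end{lem}

\textbf{Proof.} Put $m(z,r)=\int_{\Omega\cap B_r(z)}|\nabla v|^2$. Consider all $1$-Lipschitz functions
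$h:\Sigma\to[\delta_*,\delta^*]$ such that at each $z\in\Sigma$
\begin{equation}\label{adm}
h(z)=\delta_*\qquad\mbox{or}\qquad m(z,h(z))\le h(z)^{1-\kappa}.
\end{equation}
The constant $\delta_*$ is one of them. For fixed $z$ the values allowed by (\ref{adm}) form a closed set, so the
pointwise supremum of this family belongs to it. Let $h$ be this supremum. We claim that
\begin{equation}\label{lower}
h(z)\le20\,h(z)^\kappa\,m(z,2h(z))\qquad\mbox{whenever } h(z)\le\delta^*/2 .
\end{equation}
Let $r=h(z)$ and $t\in(r,2r)$. The function $\max(h,\,t-|\cdot-z|)$ is $1$-Lipschitz, takes values in
$[\delta_*,\delta^*]$, and exceeds $h$ at $z$. So it violates (\ref{adm}) at some point $z_t$. There
$r_t:=t-|z_t-z|>0$ and $m(z_t,r_t)>r_t^{1-\kappa}$. The closed ball $\overline B_{r_t}(z_t)$ lies in $B_{2r}(z)$
and contains a point at distance $t$ from $z$. By Vitali's lemma we select disjoint balls of this family, with
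centres $z_i'$ and radii $r_i$, whose fivefold enlargements cover all of them. The images of the enlarged balls
under $x\mapsto|x-z|$ cover $(r,2r)$. Hence
$$
r\le10\sum_ir_i\le10(2r)^\kappa\sum_im(z_i',r_i)\le20\,r^\kappa m(z,2r),
$$
which is (\ref{lower}).

Now take a maximal family of disjoint balls $B_{h_j/40}(z_j)$, where $z_j\in\Sigma$ and $h_j=h(z_j)$, and put
$\delta_j=h_j/4$. The family is finite. As $h$ is $1$-Lipschitz, the balls $B_{\delta_j/4}(z_j)$ cover $\Sigma$.
For the same reason, if two of the balls $B_{2\delta_j}(z_j)$ meet, the ratio of their radii is at most $3$. So
these balls have bounded overlap, which gives the second inequality in (\ref{count}). Let $\eta_j$ be standard
cut-offs, equal to $1$ on $B_{\delta_j/2}(z_j)$ and supported in $B_{\delta_j}(z_j)$. Then
$\varphi_j=\eta_j/\max(1,\sum_i\eta_i)$ satisfy (\ref{part}).

There are at most $C(\delta^*)^{-2}$ indices with $h_j>\delta^*/2$. For $s\le\delta^*/2$, the balls
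$B_{2h_j}(z_j)$ with $s/2<h_j\le s$ have bounded overlap. By (\ref{lower}), the sum of these $h_j$ is at most
$Cs^\kappa\|\nabla v\|_{L_2}^2$. Summing over dyadic $s$ we get the first inequality in (\ref{count}). If
$h_j>\delta_*$, then (\ref{adm}) gives $\Theta_j\le5\delta_j^{-\kappa}$. So the last claim is the case
$s=\delta_*$. $\square$

\medskip
We are ready for the main estimate.

\begin{lem}\label{lem_H1}
Under the assumption (\ref{Z}) we have $\|v\|_{H^1}\le C$.
\end{lem}

\textbf{Proof.} Taking $\beta(r)=r$ and $\varphi=1$ in (\ref{ren}) we get the balance of mass
\begin{equation}\label{mass}
\int_{\Gamma_{out}}\rho_\Sigma a+\lambda\int_\Omega\rho=\int_{\Gamma_{in}}\rho_{in}|a| .
\end{equation}
Korn's inequality (\ref{korn}) gives $\|v\|_{H^1}^2\le C(1+\cD)$. By (\ref{mass}) and H\"older's inequality,
$\lambda\int_\Omega(\rho|v|+|v|^3)\le C(1+\cD)^{3/4}$. Since
$(\rho v\otimes v+\pi_\lambda(\rho)\Id):\nabla Z\ge0$, it follows that $\W(Z)\le C(1+\cD)^{3/4}$. Thus, for a
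constant $c_0>0$ to be chosen, (\ref{ene}) and (\ref{mass}) imply
\begin{equation}\label{DU}
\cD\le\W(U)+C(1+\cD)^{3/4},\qquad U=v_B-c_0Z .
\end{equation}
By (\ref{Z}) and compactness there is $s>0$ such that $Z\cdot n\le-s$ on $\{a\le s\}$. Put
$c_0=s/(2\|Z\|_{L_\infty})$, and choose $\theta\in(0,1)$ with $(1-\theta)\|a\|_{L_\infty}\le c_0s/2$. Where
$a\ge-c_0s/2$ we have $U\cdot n\ge\min(s,c_0s)/2$. Where $a\le-c_0s/2$ we have
$(U-\theta v_B)\cdot n\ge c_0s/2$. By uniform continuity there is $a_0>0$ such that, for small $\delta^*$, each
cell of Lemma \ref{lem_cover} satisfies on $\Sigma\cap B_{\delta_j}(z_j)$ one of the conditions
$$
\mbox{(i)}\quad U\cdot n\ge a_0,\qquad\qquad
\mbox{(ii)}\quad a\le-a_0\ \mbox{ and }\ (U-\theta v_B)\cdot n\ge a_0 .
$$
By (\ref{mom}), $\W(U)=\sum_j\W(\varphi_jU)$.

In a moderate cell of type (i) we apply Lemma \ref{lem_out} to $\varphi_jU$. In a moderate cell of type (ii) we
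put
$$
\tilde\varphi_j=\varphi_j\min\Big(1,\frac{\dist(x,\Gamma_0)}{c_1\delta_j}\Big),\qquad
\varphi_jU=\theta\tilde\varphi_jv_B+\xi_j,
$$
with $\tilde\varphi_j=\varphi_j$ if $\Gamma_0=\emptyset$. The part of $\Sigma$ where
$\tilde\varphi_j\ne\varphi_j$ has area at most $Cc_1\delta_j^2$. So for a fixed small $c_1$, (ii) and
(\ref{part}) give $\int_\Sigma\xi_j\cdot n\ge c\delta_j^2$. We apply Lemma \ref{lem_out} to $\xi_j$ and Lemma
\ref{lem_in} to $\tilde\varphi_j$. In both cases $L$ depends only on the data, and we obtain
\begin{equation}\label{onecell}
\W(\varphi_jU)\le\theta\int_\Omega\varphi_j\bS(v):\nabla v+\delta_j(2\epsilon\Theta_j+C_\epsilon).
\end{equation}
Let $\xi_*$ be the sum of $\varphi_jU$ over the remaining cells. Their supports have bounded overlap, so
$\|\xi_*\|_{H^1}^2\le C\delta_*^\kappa\|\nabla v\|_{L_2}^2$. By (\ref{qual}), $\W$ is continuous on $H^1$. Hence,
for the given solution, $\W(\xi_*)\to0$ as $\delta_*\to0$. We sum (\ref{onecell}), use (\ref{count}) and let
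$\delta_*\to0$:
$$
\W(U)\le\theta\,\cD+\big(C\epsilon+C_\epsilon(\delta^*)^\kappa\big)(1+\cD)+C_\epsilon/\delta^* .
$$
Choose first $\epsilon$ and then $\delta^*$ so that $C\epsilon+C_\epsilon(\delta^*)^\kappa\le(1-\theta)/2$. Now
(\ref{DU}) gives $\cD\le C$. $\square$

\medskip
It remains to bound the density.

\begin{lem}\label{lem_dens}
Under the assumption (\ref{Z}), for all $w\in H^1$,
\begin{equation}\label{bounds}
\|v\|_{H^1}+\|\pi_\lambda(\rho)\|_{L_q}\le C,\qquad \|\rho|w|^2\|_{L_q}\le C\|w\|_{H^1}^2 .
\end{equation}
\end{lem}

\textbf{Proof.} Let $k=1+\|\rho(1+|v|^2)\|_{L_q}$, which is finite. By Lemma \ref{lem_H1} and the Bogovskii
operator of $\Omega$, the function $\pi_\lambda(\rho)$ differs from its mean by at most $Ck$ in $L_q$. We repeat
the argument for (\ref{light}) with a fixed cut-off around a point of $\Gamma_{in}$, and get
$|\{\rho<r_0+1\}|\ge c$. Hence $\|\pi_\lambda(\rho)\|_{L_q}\le Ck$. Testing (\ref{mom}) with the fields of Lemma
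\ref{lem_test} for $R=R_0$, as in the proof of Lemma \ref{lem_cell}, we find
$\int_{\Omega\cap B_r(x)}(1+\pi_\lambda(\rho))\le Ckr^\alpha$. Lemma \ref{lem_tools}(b) gives
$\|\rho|w|^2\|_{L_q}\le Ck^{1/\gamma}\|w\|_{H^1}^2$. Taking $w=1$ and $w=v$ we obtain $k\le Ck^{1/\gamma}$, so
$k\le C$. $\square$

\section{Solution of the regularized system}\label{sec_reg}

Here $\lambda\in(0,1]$ is fixed and constants may depend on it. For $\epsilon\in(0,1]$ we replace the mass flux
$\rho v$ by $m=\rho v-\epsilon\nabla\rho$. For $\rho\in H^1$ we let $\rho_\Sigma$ be $\rho_{in}$ on $\Gamma_{in}$
and the trace of $\rho$ on the rest of $\Sigma$. The regularized system is
\begin{gather}
\int_\Sigma\rho_\Sigma\varphi a=\int_\Omega(m\cdot\nabla\varphi-\lambda\rho\varphi)
\quad\mbox{for all }\varphi\in H^1,\label{reg1}\\
\W^\epsilon(\xi):=\W(\xi)+\epsilon\int_\Omega(\nabla\rho\cdot\nabla)\xi\cdot v=0
\quad\mbox{for all Lipschitz }\xi\in V.\label{reg2}
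\end{gather}

\begin{lem}\label{lem_reg}
The system (\ref{reg1})--(\ref{reg2}) has a solution $v\in v_B+V$, $0\le\rho\in H^1\cap L_\infty$, such that
$\cE\le\W^\epsilon(v_B)$ and, for every convex $\beta\in C^1[0,\infty)$,
\begin{equation}\label{entropy}
\int_\Omega\big(\rho\beta'(\rho)-\beta(\rho)\big)\dv v+\lambda\int_\Omega\rho\beta'(\rho)
+\int_\Sigma\beta(\rho_\Sigma)a\le0 .
\end{equation}
Moreover, with $C$ independent of $\epsilon$,
\begin{equation}\label{epsbound}
\|v\|_{H^1}+\|\pi_\lambda(\rho)\|_{L_{3/2}}+\epsilon^{1/2}\|\nabla\rho\|_{L_2}\le C .
\end{equation}
\end{lem}

\textbf{Proof.} Let $v\in v_B+V$ be Lipschitz. Then (\ref{reg1}) is a linear problem for $\rho$, a compact
perturbation of a coercive one. Testing it with $\min(\rho^-/h,1)$ gives
$$
\lambda\int_\Omega\rho^-\min(\rho^-/h,1)\le\frac{h}{4\epsilon}\int_\Omega|v|^2 .
$$
Letting $h\to0$ we see that $\rho\ge0$. For $\rho_{in}=0$ this applies to both $\rho$ and $-\rho$, so the solution
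is unique. By the Fredholm alternative it exists, and it depends continuously on $v$. It satisfies (\ref{mass}).
By Moser's iteration it is bounded in $L_\infty$ in terms of $\epsilon$ and $\|v\|_{H^1}$.

Let $\beta$ be convex and $C^2$. We test (\ref{reg1}) with $\beta'(\rho)$, integrate by parts, and use
$\beta(\rho)+\beta'(\rho)(\rho_{in}-\rho)\le\beta(\rho_{in})$ on $\Gamma_{in}$. This gives (\ref{entropy}) with
the additional term $\epsilon\int\beta''(\rho)|\nabla\rho|^2$ on the left. The case $\beta\in C^1$ follows by
approximation. Put
$$
Y=1+\|v\|_{H^1}^2+\|v\|_{L_4}^4,\qquad J=1+\int_\Omega\rho^{\gamma_1}.
$$
As $\gamma_1\ge6$, we have $\|\rho\|_{L_6}\le CJ^{1/6}$. The choice $\beta(r)=r^2$ gives
$\epsilon^{1/2}\|\nabla\rho\|_{L_2}\le CJ^{1/6}Y^{1/4}$. Hence, by H\"older's inequality,
\begin{equation}\label{rest}
\Big|\W^\epsilon(\xi)+\int_\Omega\pi_\lambda(\rho)\dv\xi\Big|\le CJ^{1/6}Y^{3/4}\|\xi\|_{W^1_3}.
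\end{equation}
The choice $\beta=P_\lambda=P_0+\lambda r^{\gamma_1}/(\gamma_1-1)$, together with (\ref{reg1}) for
$\varphi=|v|^2/2$, gives
$$
\W^\epsilon(v)\ge\cE+c\epsilon\|\nabla\rho^{\gamma_1/2}\|_{L_2}^2 .
$$
By (\ref{mass}) and (\ref{korn}), $\cE\ge cY-C$. Using (\ref{rest}) for $\xi=v_B$ and Young's inequality we get
\begin{equation}\label{coerc}
\W^\epsilon(v-v_B)\ge cY+c\epsilon\|\nabla\rho^{\gamma_1/2}\|_{L_2}^2-CJ .
\end{equation}
Since $\|\rho\|_{L_1}\le C$, interpolation gives $J\le\eta\|\nabla\rho^{\gamma_1/2}\|_{L_2}^2+C_\eta$ for every
$\eta>0$. So $\W^\epsilon(v-v_B)\ge cY-C_\epsilon$.

Take increasing finite-dimensional spaces $V^k$ of Lipschitz fields in $V$ whose union is dense, in the
$W^1_3$ norm, among all such fields. By Brouwer's theorem there is $v_k\in v_B+V^k$ for which (\ref{reg2}) holds
on $V^k$. It satisfies $Y\le C_\epsilon$, $Y\le CJ$ and $\cE\le\W^\epsilon(v_B)$. The densities $\rho_k$ are
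bounded in $H^1\cap L_\infty$. Along a subsequence, $v_k$ and $\rho_k$ converge weakly in $H^1$, strongly in
$L_5$, and strongly in $L_2(\Gamma)$. The limit solves (\ref{reg1})--(\ref{reg2}). It inherits (\ref{entropy})
and the inequalities $\cE\le\W^\epsilon(v_B)$, $Y\le CJ$ and $\epsilon\|\nabla\rho\|_{L_2}^2\le CJ$, and it
satisfies (\ref{rest}) with $CJ\|\xi\|_{W^1_3}$ on the right.

The Bogovskii operator now gives $\|\pi_\lambda(\rho)\|_{L_{3/2}}\le CJ$. On the other hand, interpolation with
$\|\rho\|_{L_1}\le C$ gives $J\le1+C\|\pi_\lambda(\rho)\|_{L_{3/2}}^t$ for some $t<1$. So $J\le C$, and
(\ref{epsbound}) follows. $\square$

\section{Compactness of the approximating sequences}\label{sec_comp}

We have to pass to the limit twice, first in $\epsilon$ and then in $\lambda$. One lemma covers both passages.

\begin{lem}\label{lem_comp}
Let $(v_n,\rho_n,\rho_{\Sigma,n})$ be either
\begin{itemize}
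\item[(a)] solutions from Lemma \ref{lem_reg} with $\epsilon_n\to0$ and a fixed $\lambda_n=\lambda>0$, or
\item[(b)] weak solutions of (\ref{damped}) with $\lambda_n\to\lambda=0$ that satisfy (\ref{bounds}) uniformly.
\end{itemize}
Then a subsequence converges to a weak solution of (\ref{damped}) with the parameter $\lambda$, in the sense that
$v_n\rightharpoonup v$ in $H^1$ and $\rho_n\to\rho$ a.e.
\end{lem}

\textbf{Proof.} In case (b) put $\epsilon_n=0$. In case (a), (\ref{epsbound}) implies (\ref{bounds}), a bound for
$\rho_n$ in $L_6$, and $\epsilon_n\nabla\rho_n\to0$ in $L_2$. By the energy inequality and (\ref{mass}),
$\rho_{\Sigma,n}$ is bounded in $L_\gamma(\Sigma;|a|)$, and in case (a) in $L_6(\Sigma;|a|)$. We pass to a
subsequence along which $v_n$, $\rho_n$, $\rho_{\Sigma,n}$ have weak limits $v$, $\rho$, $\rho_\Sigma$,
$v_n\to v$ a.e., and $\rho_n$ generates a Young measure. We write $\langle\cdot\rangle$ for the average with
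respect to this measure in the variable $r$, so that $\rho=\langle r\rangle$.

Fix $s\in(1,q)$. The sequences $\rho_n|v_n-v|^2$ and $\pi_{\lambda_n}(\rho_n)-\pi_\lambda(\rho_n)$ are bounded in
$L_q$ and tend to zero in measure, hence in $L_s$. It follows that $\rho_nv_n\rightharpoonup\rho v$,
$\rho_nv_n\otimes v_n\rightharpoonup\rho v\otimes v$ and
$\pi_{\lambda_n}(\rho_n)\rightharpoonup\langle\pi_\lambda\rangle$ in $L_q$. So the limit satisfies (\ref{ren})
for $\beta(r)=r$. It also satisfies (\ref{mom}) and, by lower semicontinuity, (\ref{ene}), with
$\langle\pi_\lambda\rangle$ in place of $\pi_\lambda(\rho)$ in $\W$. We have to prove (\ref{ren}) for all
$\beta\in\cB$, and to show that the Young measure is a Dirac mass.

\emph{Step 1. The effective viscous flux.} Let $F_n=\pi_{\lambda_n}(\rho_n)-(2\mu+\nu)\dv v_n$, and let $F$ be
its weak limit. We claim that $F_n\to F$ in $L_1$. Let $\eta\in C_c^\infty(\Omega)$, and let $g_n$ be any sequence
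tending to zero weakly$^*$ in $L_\infty$, extended by zero. The fields $\phi_n=\nabla\Delta^{-1}g_n$ are bounded
in $W^1_p(\Omega)$ for all $p<\infty$ and tend to zero uniformly. We test the momentum equation with
$\eta\phi_n$. Since ${\rm rot}\,\phi_n=0$, we get
$$
\int_\Omega\eta F_ng_n=-\int_\Omega(m_n\cdot\nabla)(\eta\phi_n)\cdot v_n+o(1),\qquad
m_n=\rho_nv_n-\epsilon_n\nabla\rho_n .
$$
For a smooth field $u$ the continuity equation gives
$$
\int_\Omega(m_n\cdot\nabla)(\eta\phi_n)\cdot u
=\int_\Omega\eta\phi_n\cdot\big(\lambda_n\rho_nu-(m_n\cdot\nabla)u\big)\to0 .
$$
By (\ref{bounds}) and the convergence of $\rho_n|v_n-v|^2$, we have
$\limsup\big\|\,|m_n|\,|v_n-u|\,\big\|_{L_s}\le C\|v-u\|_{H^1}$. Letting $u\to v$ we obtain
$\int\eta F_ng_n\to0$. Now take for $g_n$ the function ${\rm sgn}(F_n-F)$ minus its weak$^*$ limit along a
subsequence. Then $\int\eta|F_n-F|\to0$, and the claim follows by equi-integrability.

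Put $e(x,r)=(\pi_\lambda(r)-F(x))/(2\mu+\nu)$. We have shown that $\dv v_n-e(x,\rho_n)\to0$ in $L_1$. Therefore
\begin{equation}\label{ym}
\langle e\rangle=\dv v,\qquad \langle e^2\rangle\in L_1,\qquad T(\rho_n)\dv v_n\rightharpoonup\langle Te\rangle
\end{equation}
for every bounded continuous $T$. Since $\pi_\lambda'\ge c$ on $[1,\infty)$, we have
$|r-r'|\le1+C|e(x,r)-e(x,r')|$. Hence the standard deviation $\sigma=\langle(r-\rho)^2\rangle^{1/2}$ belongs to
$L_2$.

\emph{Step 2. The limit is renormalized.} In case (a) this follows at once from Lemma \ref{lem_ren} of the
Appendix. In case (b) take bounded, concave, nondecreasing $T_k\in\cB$ with $T_k(r)=r$ on $[0,k]$. Let
$r_k=\langle T_k\rangle$, and let $r_{\Sigma,k}$ be the weak$^*$ limit of $T_k(\rho_{\Sigma,n})$. Passing to the
limit in (\ref{ren}) we get
$$
\int_\Sigma r_{\Sigma,k}\varphi a=\int_\Omega(r_kv\cdot\nabla\varphi+G_k\varphi),\qquad
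G_k=\langle(T_k-rT_k')e\rangle .
$$
We apply Lemma \ref{lem_ren} with $\beta$ such that $\beta'=0$ on some interval $[K,\infty)$. Every element of
$\cB$ is the sum of such a function and a linear one. We have $0\le T_k-rT_k'\le T_k1_{\{r>k\}}$ and
$\langle T_k^2\rangle\le r_k^2+\sigma^2$. Hence
$$
|\beta'(r_k)G_k|\le C(K+\sigma)\langle e^21_{\{r>k\}}\rangle^{1/2}\to0\quad\mbox{in }L_1\mbox{ as }k\to\infty .
$$
Also $r_k\to\rho$ in $L_1$ and $r_{\Sigma,k}\to\rho_\Sigma$ in $L_1(\Sigma;|a|)$, by equi-integrability. Letting
$k\to\infty$ we obtain (\ref{ren}).

\emph{Step 3. Strong convergence.} Let $\tau_j(r)=\min(r,j)-\min(r,1/j)$ and
$\beta_j(r)=r\int_0^r\tau_j(t)t^{-2}dt$. Then $\beta_j\in\cB$ is convex and $r\beta_j'=\beta_j+\tau_j$. In both
cases the approximations satisfy (\ref{entropy}) for $\beta_j$, and by Step 2 the limit satisfies it with
equality. The terms on $\Gamma_{in}$ are the same in both relations. The integrals of $\beta_j$ over $\Omega$ and
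$\Gamma_{out}$ are weakly lower semicontinuous. So (\ref{ym}) gives
$\int\langle\tau_j(e+\lambda)\rangle\le\int\tau_j(\rho)(\dv v+\lambda)$, that is,
$$
\int_\Omega\big(\langle\tau_je\rangle-\langle\tau_j\rangle\langle e\rangle\big)
\le\int_\Omega\big(\tau_j(\rho)-\langle\tau_j\rangle\big)(\dv v+\lambda).
$$
The right-hand side tends to zero as $j\to\infty$ by dominated convergence, because
$|\tau_j(\rho)-\langle\tau_j\rangle|\le\sigma$. The integrand on the left is half the average of
$(\tau_j(r)-\tau_j(r'))(e(x,r)-e(x,r'))$ in both $r$ and $r'$. This is nonnegative and nondecreasing in $j$, so it
vanishes for every $j$. As $e$ is strictly increasing in $r$, the Young measure is a Dirac mass for a.e.\ $x$.
Thus $\langle\pi_\lambda\rangle=\pi_\lambda(\rho)$, and $\rho_n\to\rho$ a.e.\ along a subsequence. $\square$

\section{Proof of Theorem \ref{main}}\label{sec_proof}

If $\Gamma_{in}=\emptyset$, we take $\rho=0$, $\rho_\Sigma=0$ and find $v$ from the linear problem (\ref{mom}) by
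(\ref{korn}) and the Lax--Milgram lemma. So let $\Gamma_{in}\ne\emptyset$.

{\bf The damped system.} Fix $\lambda\in(0,1]$. Lemmas \ref{lem_reg} and \ref{lem_comp}(a) give a weak solution
of (\ref{damped}) with $\rho\in L_6$ and $\pi_\lambda(\rho)\in L_{3/2}$. Then $\rho|v|^2$, $\rho|v|$ and $|v|^3$
belong to $L_2$. So all terms of $\W$ except the one with the pressure are continuous on $H^1$. Testing
(\ref{mom}) with the Bogovskii fields of bounded functions, we find by duality that
$\pi_\lambda(\rho)\in L_2$. Thus (\ref{qual}) holds.

{\bf Removal of the damping.} By Lemmas \ref{lem_H1} and \ref{lem_dens}, these solutions satisfy (\ref{bounds})
uniformly in $\lambda$. Lemma \ref{lem_comp}(b) yields a weak solution of (\ref{main_system}). By Fatou's lemma,
$\pi(\rho)$ and $\rho|v|^2$ belong to $L_q$. $\square$

\section{Appendix}

\textbf{Korn's inequality.} For $w\in V$,
\begin{equation}\label{korn}
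\|w\|_{H^1}^2\le C\int_\Omega\bS(w):\nabla w .
\end{equation}
Indeed, $\bS(w):\nabla w\ge2\mu|\bD^0(w)|^2$, where $\bD^0$ is the trace-free part of $\bD$. In a bounded
Lipschitz domain in $\R^3$ one has $\|w\|_{H^1}\le C(\|w\|_{L_2}+\|\bD^0(w)\|_{L_2})$, see \cite{Da}. The term
$\|w\|_{L_2}$ is removed by compactness, since a conformal Killing field that vanishes on a piece of a surface is
zero.

\medskip
\textbf{Renormalization up to the boundary.} The extension along characteristics in the next proof is taken from
\cite{FN,CJN}.

\begin{lem}\label{lem_ren}
Let $v\in v_B+V$, $0\le r\in L_2$, $0\le r_\Sigma\in L_2(\Sigma;|a|)$ and $G\in L_1$. Assume that
$\int_\Sigma r_\Sigma\varphi a=\int_\Omega(rv\cdot\nabla\varphi+G\varphi)$ for all Lipschitz $\varphi$. Then for
all such $\varphi$ and all $\beta\in\cB$,
\begin{equation}\label{ren2}
\int_\Sigma\beta(r_\Sigma)\varphi a=\int_\Omega\Big[\beta(r)v\cdot\nabla\varphi+\varphi\beta'(r)G
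-\varphi\big(r\beta'(r)-\beta(r)\big)\dv v\Big].
\end{equation}
\end{lem}

\textbf{Proof.} Subtracting a linear function, we may assume that $\beta'$ has compact support. Let
$\Lambda(\varphi)$ be the right-hand side of (\ref{ren2}). Since $r\in L_2$ and $v\in H^1$, the commutator lemma
of DiPerna and Lions \cite{DPL} gives $\Lambda(\varphi)=0$ for $\varphi$ vanishing on $\Gamma$. With
$\zeta_h=(1-\dist(x,\Gamma)/h)^+$ we therefore have
$$
\Lambda(\varphi)=\Lambda(\varphi\zeta_h)=\lim_{h\to0}\int_\Omega\beta(r)\varphi\,v\cdot\nabla\zeta_h .
$$
In the boundary layer $\nabla\zeta_h$ is $1/h$ times the normal at the nearest boundary point. So the trace
theorem gives $|\Lambda(\varphi)|\le C\int_\Gamma|\varphi||v\cdot n|=C\int_\Sigma|\varphi||a|$. Thus
$\Lambda(\varphi)=\int_\Sigma\beta_\Sigma\varphi a$ for some bounded function $\beta_\Sigma$.

It remains to identify $\beta_\Sigma$ near a point of $\Sigma$ that is not on the edge and at which $a\ne0$. On
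the outer side of $\Sigma$ we let $v$ be a $C^1$ extension of $v_B$, with flow $\Phi_t$, and we put $G=0$ and
$$
r(\Phi_t(z))=r_\Sigma(z)\exp\Big(-\int_0^t\dv v_B(\Phi_s(z))\,ds\Big),\qquad z\in\Sigma .
$$
Integration along the flow shows that on the outer side both the assumed identity and (\ref{ren2}) hold locally,
with the opposite sign of the boundary term. So the extended functions $r\in L_2$, $v\in H^1$ satisfy
$\dv(rv)=G$ in a full neighbourhood of the point. We renormalize there by \cite{DPL} and subtract the outer
identity. This gives $\beta_\Sigma=\beta(r_\Sigma)$. $\square$

\medskip
Finally we state the known results used in Section \ref{sec_apriori}.

\begin{lem}\label{lem_tools}
Let $O\subset\R^3$ be a bounded Lipschitz domain. The constants in (a)--(c) are uniform over domains of bounded
diameter that are star-shaped with respect to a ball of fixed radius.
\begin{itemize}
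\item[(a)] There is a linear operator, the Bogovskii operator, which assigns to each $g$ of zero mean a field
$\xi$ vanishing on $\partial O$ with $\dv\xi=g$ and $\|\xi\|_{W^1_p(O)}\le C_p\|g\|_{L_p(O)}$ for $1<p<\infty$.
\item[(b)] Let $1<q<\gamma$ and $\alpha$ satisfy (\ref{qalpha}). If $F\ge0$ and
$\int_{O\cap B_r(x)}F\le Ar^\alpha$ for all $x\in O$ and $r>0$, then
$\|F^{1/\gamma}|w|^2\|_{L_q(O)}\le CA^{1/\gamma}\|w\|_{H^1(O)}^2$.
\item[(c)] For $w\in H^1_0(O)$, extended by zero, and $M>0$ there is a Lipschitz function $w_M$ vanishing outside
$O$ such that $|\nabla w_M|\le CM$, and $w_M=w$, $\nabla w_M=\nabla w$ a.e.\ on $\{\mathcal M|\nabla w|\le M\}$.
\item[(d)] Let $A,B,p>0$. If $k\ge0$ is bounded and $k(t)\le\frac12k(s)+A+B(s-t)^{-p}$ for $1\le t<s\le2$, then
$k(3/2)\le C_p(A+B)$.
\end{itemize}
\end{lem}

\textbf{Proof.} For (a) see \cite[Chapter III]{Ga}, for (c) see \cite{AF,DMS}, and for (d) see
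\cite[Chapter V, Lemma 3.1]{Gi}. In (b), H\"older's inequality and (\ref{qalpha}) show that the measure
$\omega=1_OF^{q/\gamma}dx$ satisfies $\omega(B_r)\le CA^{q/\gamma}r^q$ for all balls. The trace inequality of
Adams \cite{Ad} states that if $q>1$ and $\omega(B_r)\le Kr^q$ for all balls in $\R^3$, then
$\int|w|^{2q}d\omega\le CK\|\nabla w\|_{L_2(\R^3)}^{2q}$ for $w\in H^1(\R^3)$. We apply it to an extension of
$w$. $\square$

\begin{thebibliography}{99}
\footnotesize
\bibitem{AF} E.Acerbi, N.Fusco, \emph{An approximation lemma for $W^{1,p}$ functions}, in: Material Instabilities
in Continuum Mechanics, Oxford University Press, 1988, 1--5.
\bibitem{Ad} D.R.Adams, \emph{Traces of potentials arising from translation invariant operators},
Ann. Scuola Norm. Sup. Pisa 25 (1971), 203--217.
\bibitem{CJN} T.Chang, B.J.Jin, A.Novotn\'y, \emph{Compressible Navier--Stokes system with general inflow-outflow
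boundary data}, SIAM J. Math. Anal. 51 (2019), 1238--1278.
\bibitem{Da} S.Dain, \emph{Generalized Korn's inequality and conformal Killing vectors},
Calc. Var. Partial Differential Equations 25 (2006), 535--540.
\bibitem{DMS} L.Diening, J.M\'alek, M.Steinhauer, \emph{On Lipschitz truncations of Sobolev functions (with variable
exponent) and their selected applications}, ESAIM Control Optim. Calc. Var. 14 (2008), 211--232.
\bibitem{DPL} R.J.DiPerna, P.L.Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces},
Invent. Math. 98 (1989), 511--547.
\bibitem{DD} N.Dirr, P.W.Dondl, G.R.Grimmett, A.E.Holroyd, M.Scheutzow, \emph{Lipschitz percolation},
Electron. Commun. Probab. 15 (2010), 14--21.
\bibitem{Fe} E.Feireisl, \emph{On compactness of solutions to the compressible isentropic Navier--Stokes equations
when the density is not square integrable}, Comment. Math. Univ. Carolin. 42 (2001), 83--98.
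\bibitem{FGS} E.Feireisl, P.Gwiazda, A.\'Swierczewska-Gwiazda, \emph{Unconditional stability of radially symmetric
steady states of compressible viscous fluids with inflow/outflow boundary conditions}, arXiv:2412.14577.
\bibitem{FN} E.Feireisl, A.Novotn\'y, \emph{Stationary solutions to the compressible Navier--Stokes system with
general boundary conditions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1457--1475.
\bibitem{FSW} J.Frehse, M.Steinhauer, W.Weigant, \emph{The Dirichlet problem for steady viscous compressible flow in
three dimensions}, J. Math. Pures Appl. 97 (2012), 85--97.
\bibitem{Ga} G.P.Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, Vol. I,
Springer, New York, 1994.
\bibitem{Gi} M.Giaquinta, \emph{Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems},
Princeton University Press, 1983.
\bibitem{GJZ} Y.Guo, S.Jiang, C.Zhou, \emph{Steady viscous compressible channel flows},
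SIAM J. Math. Anal. 47 (2015), 3648--3670.
\bibitem{JN} D.Jessl\'e, A.Novotn\'y, \emph{Existence of renormalized weak solutions to the steady equations
describing compressible fluids in barotropic regime}, J. Math. Pures Appl. 99 (2013), 280--296.
\bibitem{JZ} S.Jiang, C.Zhou, \emph{Existence of weak solutions to the three-dimensional steady compressible
Navier--Stokes equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011), 485--498.
\bibitem{KK} J.R.Kweon, R.B.Kellogg, \emph{Compressible Navier--Stokes equations in a bounded domain with inflow
boundary condition}, SIAM J. Math. Anal. 28 (1997), 94--108.
\bibitem{PL} P.L.Lions, \emph{Mathematical Topics in Fluid Mechanics. Vol. 2. Compressible Models},
Oxford University Press, 1998.
\bibitem{MP} P.B.Mucha, T.Piasecki, \emph{Compressible perturbation of Poiseuille type flow},
J. Math. Pures Appl. 102 (2014), 338--363.
\bibitem{MNP} B.Muha, \v{S}.Ne\v{c}asov\'a, M.Pokorn\'y, S.Trifunovi\'c, J.T.Webster, \emph{Steady weak solutions to
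an inflow/outflow driven compressible fluid-structure interaction problem}, arXiv:2603.26421.
\bibitem{P} T.Piasecki, \emph{On an inhomogeneous slip-inflow boundary value problem for a steady flow of a viscous
compressible fluid in a cylindrical domain}, J. Differential Equations 248 (2010), 2171--2198; arXiv:0907.0716.
\bibitem{PW} P.I.Plotnikov, W.Weigant, \emph{Steady 3D viscous compressible flows with adiabatic exponent
$\gamma\in(1,\infty)$}, J. Math. Pures Appl. 104 (2015), 58--82.
\bibitem{VZ} A.Valli, W.M.Zaj\k{a}czkowski, \emph{Navier--Stokes equations for compressible fluids: global existence
and qualitative properties of the solutions in the general case}, Comm. Math. Phys. 103 (1986), 259--296.
\bibitem{Y} W.Yang, \emph{On an inhomogeneous slip-inflow boundary value problems for a steady viscous compressible
channel flows}, arXiv:2204.08201.
\end{thebibliography}
\end{document}
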